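\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\SM}{\setminus}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

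\begin{frontmatter}

\title{On Maharam submeasures and the $k_\IR$- and $s_\IR$-properties of $C_p(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Tychonoff space which cannot be mapped continuously onto $[0,1]$, or a topological sum of such spaces. We prove that $C_p(X)$ is an $s_\IR$-space if and only if $X$ has the property $(\kappa)$ and every Maharam submeasure on $X$ is discrete. The same criterion, restricted to $k$-continuous submeasures, characterizes the $k_\IR$-property. In the random real model the criterion holds for all cosmic spaces, while under $(CH)$ it fails for a set of reals. Thus its validity for all separable metrizable spaces is independent of ZFC. We also give a ZFC example of a set of reals $X$ such that $C_p(X)$ is an $s_\IR$-space but is not Fr\'echet--Urysohn.
\end{abstract}

\begin{keyword}
$C_p(X)$ \sep $k_\IR$-space \sep $s_\IR$-space \sep property $(\kappa)$ \sep Maharam submeasure
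\MSC[2020] 54C35 \sep 54D50 \sep 54A35 \sep 28A12
\end{keyword}

\end{frontmatter}

\section{Introduction}

By a space we mean a Tychonoff space, and $C_p(X)$ is the set $C(X)$ of continuous real functions on $X$ with the topology of pointwise convergence. A real function on a space $Z$ is {\em $k$-continuous} if it is continuous on each compact subset of $Z$, and {\em $s$-continuous} if it preserves limits of sequences. If all $k$-continuous (resp., $s$-continuous) functions on $Z$ are continuous, then $Z$ is a {\em $k_\IR$-space} (resp., an {\em $s_\IR$-space}). The second property implies the first.

By the theorems of Gerlits, Nagy and Pytkeev, $C_p(X)$ is a $k$-space only if it is Fr\'echet--Urysohn, and this happens exactly when $X$ has the covering property $(\gamma)$; see \cite{Arh,GN}. The $k_\IR$- and $s_\IR$-properties behave differently already for discrete $X$. By the work of Mazur \cite{Maz} and Noble \cite{Nob}, $\IR^\lambda$ is always a $k_\IR$-space, and it is an $s_\IR$-space unless $\lambda$ is {\em sequential}, that is, unless $2^\lambda$ carries a discontinuous $s$-continuous function. Balcar, G\l\'owczy\'nski and Jech described these cardinals in terms of submeasures. A {\em Maharam submeasure} on a $\sigma$-algebra of sets is a finite, monotone, subadditive function $\nu\geq 0$ such that $\nu(S_n)\to0$ whenever $S_n\downarrow\emptyset$.

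\begin{theorem}[\cite{BGJ}] \label{t:BGJ}
A cardinal is sequential if and only if its power set carries a nonzero Maharam submeasure which vanishes on singletons.
\end{theorem}

For non-discrete $X$ there is also a topological obstruction. A space has Sakai's {\em property $(\kappa)$} \cite{Sak} if, for each disjoint sequence $(F_n)$ of its finite subsets, there are an infinite $N\subseteq\w$ and open sets $O_n\supseteq F_n$ such that $(O_n)_{n\in N}$ is point-finite. Every $k_\IR$-space is an Ascoli space, and $C_p(X)$ is Ascoli exactly when $X$ has the property $(\kappa)$ \cite{GGKZ,Gab}. This gives the next statement; see \cite[Proposition~11.1]{GR}.

\begin{theorem}[\cite{GGKZ}] \label{t:kappa}
If $C_p(X)$ is a $k_\IR$-space, then $X$ has the property $(\kappa)$.
\end{theorem}

The $k_\IR$-property of $C_p(X)$ was considered by Morishita and Sakamoto \cite{MS}. Gabriyelyan and Reznichenko studied both properties systematically and posed the following problem, together with its analogue for the compact-open topology.

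\begin{problem}[{\cite[Problem 1.3]{GR}}] \label{prob:main}
For which $X$ is $C_p(X)$ a $k_\IR$-space, and for which $X$ is it an $s_\IR$-space?
\end{problem}

They proved that if $C_p(X)$ is an $s_\IR$-space, then all Baire probability measures on $X$ are discrete. Their sufficient conditions cover spaces with one non-isolated point, sums of countable spaces or of Lindel\"of $P$-spaces, and submetrizable spaces of cardinality less than $\mathfrak p$.

We show that for a wide class of spaces the property $(\kappa)$ and submeasures account for the whole problem. Say that $X$ satisfies $(M_s)$ if every Maharam submeasure on its Baire sets is discrete, and $(M_k)$ if this holds for the $k$-continuous submeasures (see Section~\ref{sec:pre}). Consider the criterion
\begin{equation} \label{eq:crit}
\begin{aligned}
C_p(X)\text{ is an $s_\IR$-space}\ &\iff\ X\text{ satisfies $(\kappa)$ and $(M_s)$},\\
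C_p(X)\text{ is a $k_\IR$-space}\ &\iff\ X\text{ satisfies $(\kappa)$ and $(M_k)$}.
\end{aligned}
\end{equation}
Our main results are the following.
\begin{enumerate}
\item[(A)] The criterion holds in ZFC for every space which admits no continuous map onto $[0,1]$, in particular whenever $|X|<\mathfrak c$, and for all topological sums of such spaces. More generally, it holds for all slim spaces in the sense of Definition~\ref{d:slim} (Theorem~\ref{t:main}).
\item[(B)] In the random real model it holds for all cosmic spaces (Corollary~\ref{c:random}).
\item[(C)] Under $(CH)$ it fails for a set of reals (Theorem~\ref{t:CH}).
\end{enumerate}
So (A) solves Problem~\ref{prob:main} for slim spaces, (B) solves it consistently for cosmic spaces, and (C) shows that a restriction on $X$ is unavoidable in ZFC. We do not obtain a ZFC characterization for arbitrary spaces, and we do not treat the compact-open topology.

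The paper is arranged as follows. Section~\ref{sec:pre} fixes the terminology. In Section~\ref{sec:sub} we prove that the conditions in \eqref{eq:crit} are necessary, and derive a covering theorem from $(M_s)$ and $(M_k)$. In Section~\ref{sec:wild} we use it to split a discontinuity into two discontinuities with disjoint supports. Section~\ref{sec:slim} iterates this splitting and proves (A) and (B). There we also answer Problem~11.16 of \cite{GR} in ZFC, by finding a separable metrizable $X$ such that $C_p(X)$ is an $s_\IR$-space which is not Fr\'echet--Urysohn. In Section~\ref{sec:means} we construct a nonlinear sequentially continuous functional which no Maharam submeasure can detect. It yields (C) in Section~\ref{sec:CH}, where open problems are also listed.

\section{Preliminary results} \label{sec:pre}

We write $1_A$ for the characteristic function of $A$. A space is {\em cosmic} if it has a countable network. It is {\em strongly zero-dimensional} if any two disjoint zero-sets are separated by a clopen set; in this case the clopen sets form a base and generate the Baire $\sigma$-algebra. A separable metrizable space is a {\em $\lambda$-set} if all its countable subsets are $G_\delta$, and it has {\em universal measure zero} if it carries no nonzero finite Borel measure vanishing on points.

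\begin{theorem}[{\cite[Theorem 3.2]{Sak}}] \label{t:lambda}
Every $\lambda$-set has the property $(\kappa)$.
\end{theorem}

\begin{theorem}[Laver; see \cite{Mil83}] \label{t:Laver}
If $\aleph_2$ random reals are added to a model of $(CH)$, then in the extension every set of reals of universal measure zero has cardinality at most $\aleph_1<\mathfrak c$.
\end{theorem}

The letter $\tau$ always stands for $s$ or $k$. A subset of $C_p(X)$ is {\em $\tau$-open} if its trace is relatively open on each convergent sequence with its limit (for $\tau=s$), or on each compact set (for $\tau=k$). These sets form a topology whose continuous real functions are exactly the $\tau$-continuous ones. Every continuous self-map of $C_p(X)$ is continuous in this topology. A sequence converging to a point of a $\tau$-open set is eventually in that set. If $X$ is separable, then the compact subsets of $C_p(X)$ are metrizable, so $s$-continuity and $k$-continuity coincide.

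A {\em Maharam submeasure on $X$} is one defined on the Baire sets of $X$. Such a submeasure $\nu$ is countably subadditive, and $\nu(S_n)\to0$ for every point-finite sequence $(S_n)$. As for measures, every Baire set $S$ contains zero-sets $Z$ with $\nu(S\SM Z)$ arbitrarily small. We call $\nu$ {\em discrete} if there is a countable $C\subseteq X$ such that $\nu$ vanishes on all Baire sets disjoint from $C$. Put
\[
\rho_\nu(u)=\inf\big\{\e>0:\nu(\{|u|\geq\e\})\leq\e\big\},\qquad u\in C(X).
\]
Then $|\rho_\nu(u)-\rho_\nu(v)|\leq\rho_\nu(u-v)$, and $\rho_\nu$ is $s$-continuous. We say that $\nu$ is {\em $\tau$-continuous} if $\rho_\nu$ is. Thus $(M_\tau)$ means that all $\tau$-continuous Maharam submeasures on $X$ are discrete.

\begin{definition} \label{d:slim}
A space $X$ is {\em slim} if it is strongly zero-dimensional and has partitions $\cP_n$, $n\in\w$, into nonempty clopen sets with the following property: if $Y\subseteq X$ meets only finitely many members of each $\cP_n$, then $\phi(Y)\neq[0,1]$ for every $\phi\in C(X)$.
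\end{definition}

\begin{proposition} \label{p:slim}
Let $X$ be a topological sum of spaces none of which maps continuously onto $[0,1]$. Then $X$ is slim.
\end{proposition}

\begin{proof}
The range of a continuous real function on a summand contains no interval. Hence each summand, and therefore $X$, is strongly zero-dimensional. Let every $\cP_n$ be the partition into summands. Suppose that a finite sum $X_1\oplus\dots\oplus X_l$ maps continuously onto $[0,1]$. Then it has a continuous map $(\phi_1,\dots,\phi_l)$ onto $[0,1]^l$. But if $t_i\in[0,1]\SM\phi_i(X_i)$, then $(t_1,\dots,t_l)$ is not in the range of this map.
\end{proof}

\section{Maharam submeasures and families of clopen sets} \label{sec:sub}

The first assertion extends the necessary conditions of \cite{GR} from measures to submeasures.

\begin{proposition} \label{p:nec}
If every $\tau$-continuous function on $C_p(X)$ is continuous, then $X$ satisfies $(\kappa)$ and $(M_\tau)$.
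\end{proposition}

\begin{proof}
The property $(\kappa)$ holds by Theorem~\ref{t:kappa}. Let $\nu$ be a $\tau$-continuous Maharam submeasure. Then $\rho_\nu$ is continuous, so for each $n\in\NN$ there is a finite $F_n$ such that $\rho_\nu(u)<1/n$ whenever $u$ vanishes on $F_n$. If a zero-set $Z$ misses $F_n$, choose such a $u$ equal to $1$ on $Z$. This gives $\nu(Z)\leq 1/n$. Hence $\nu$ vanishes on the zero-sets, and so on the Baire sets, disjoint from $\bigcup_nF_n$.
\end{proof}

In the rest of this section $X$ is strongly zero-dimensional. A family of clopen sets is {\em hereditary} if it contains all clopen subsets of its members.

\begin{definition}
Let $\cA$ be a nonempty hereditary family of clopen subsets of $X$. For $A\in\cA$, let $\cA/A$ be the family of all clopen $W$ with $A\cup W\in\cA$. The family $\cA$ is
\begin{enumerate}
\item[$\bullet$] {\em large} if there is a $\tau$-open set $\cO\ni0$ such that, for every $u\in\cO$, the set $\{|u|\geq1\}$ is contained in a member of $\cA$;
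\item[$\bullet$] {\em open} if $\cA/A$ is large for every $A\in\cA$;
\item[$\bullet$] {\em diffuse} if $\cA/A$ covers $X$ for every $A\in\cA$.
\end{enumerate}
\end{definition}

Open families are large, and the intersection of two large families is large. If $\cA$ is open or diffuse, then so is $\cA/A$.

\begin{lemma} \label{l:large}
A large family $\cA$ contains all but finitely many terms of each point-finite sequence of clopen sets. The set $X\SM\bigcup\cA$ is finite.
\end{lemma}

\begin{proof}
If $(W_n)$ is point-finite, then $1_{W_n}\to0$, which gives the first assertion. If $X\SM\bigcup\cA$ were infinite, there would be a disjoint sequence of clopen sets each of which meets it. This contradicts the first assertion.
\end{proof}

The next theorem is akin to Lemma~4.11 of \cite{BGJ}, which concerns $\sigma$-complete Boolean algebras whose sequential topology is Fr\'echet. Here neither of these assumptions is available.

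\begin{theorem} \label{t:three}
Assume that $X$ satisfies $(M_\tau)$. Let $\cA_1$ be large, $\cA_2$ be open, and $\cA_3$ be open and diffuse. Then $X$ is the union of a member of $\cA_1$, a member of $\cA_2$ and a member of $\cA_3$.
\end{theorem}

\begin{proof}
Suppose not. We construct large families $\cM_k$ and increasing sequences $A_k\in\cA_2$, $B_k\in\cA_3$, starting with $\cM_0=\cA_1$ and $A_0=B_0=\emptyset$.

Let $\cM_k,A_k,B_k$ be given. Since $\cA_3$ is diffuse, some $B\in\cA_3$ contains $B_k$ and the finite set $X\SM\bigcup\cM_k$. There are $A_{k+1}\supseteq A_k$ in $\cA_2$ and $B_{k+1}\supseteq B$ in $\cA_3$ such that
\begin{equation} \label{eq:max}
(A'\SM A_{k+1})\cup(B'\SM B_{k+1})\in\cM_k
\end{equation}
whenever $A_{k+1}\subseteq A'\in\cA_2$ and $B_{k+1}\subseteq B'\in\cA_3$. Indeed, otherwise we could enlarge the pair $(A_k,B)$ infinitely many times, with the union of the two increments never in $\cM_k$. Each point lies in at most two of these unions, which contradicts Lemma~\ref{l:large}. Put $\cM_{k+1}=(\cA_2/A_{k+1})\cap(\cA_3/B_{k+1})$.

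Let $Z_j=A_j\cup B_j$, and let $\cN_k$ consist of the clopen sets $W$ such that $W\SM Z_j\in\cM_k$ for some $j$. The family $\cN_k$ is large, and it covers $X$ because it contains $\cM_k$ and $Z_{k+1}$. By our supposition, $X\notin\cN_0$. By \eqref{eq:max},
\[
W,W'\in\cN_{k+1}\ \Longrightarrow\ W\cup W'\in\cN_k .
\]
It follows that if finitely many sets $W_i\in\cN_{k_i}$ satisfy $\sum_i2^{-k_i}\leq1$, then their union is in $\cN_0$. (Merge sets with equal indices until the indices are distinct, and then merge from the largest index down.)

For $S\subseteq X$, let $\nu(S)$ be the minimum of $1$ and the infimum of $\sum_i2^{-k_i}$ over all at most countable covers of $S$ by sets $W_i\in\cN_{k_i}$. This is an outer measure. We have $\nu(X)\geq\frac12$. Indeed, if a cover of $X$ had sum less than $\frac12$, then Lemma~\ref{l:large} would give $X\SM\bigcup_{i\leq n}W_i\in\cN_1$ for some $n$, and hence $X\in\cN_0$.

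We check that $\nu$ is a Maharam submeasure on the Baire sets. Let $\Sigma$ be the algebra of all $S$ for which $\nu(S\triangle W)$ can be made arbitrarily small with $W$ clopen. Let $(S_n)$ be a disjoint sequence in $\Sigma$, and choose clopen $W_n$ with $\sum_n\nu(S_n\triangle W_n)<\e$. The sets $W_n'=W_n\SM\bigcup_{i<n}W_i$ are disjoint, so $\nu(W_n')\to0$ by Lemma~\ref{l:large}. Also $\nu(S_n\SM W_n')<\e$. Hence $\nu(S_n)\to0$. Consequently, every increasing sequence $(T_n)$ in $\Sigma$ has a subsequence with summable increments, and so $\nu(\bigcup_iT_i\SM T_n)\to0$. Thus $\Sigma$ is a $\sigma$-algebra containing the clopen sets, and $\nu$ is a Maharam submeasure on it.

If $\cO_k$ witnesses that $\cN_k$ is large, then $\rho_\nu\leq2^{-k}$ on $2^{-k}\cO_k$. Therefore $\nu$ is $\tau$-continuous, and it is discrete by $(M_\tau)$. But each $\cN_k$ covers $X$, so every countable set lies in Baire sets of arbitrarily small submeasure. Hence $\nu(X)=0$, a contradiction.
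\end{proof}

\section{Wild faces of $C_p(X)$} \label{sec:wild}

Throughout this section $X$ is a strongly zero-dimensional space which satisfies $(\kappa)$ and $(M_\tau)$. For $g\in C(X)$ and a clopen $B\subseteq X$, the set
\[
[g;B]=\{u\in C(X):u=g\text{ on }X\SM B\}
\]
is called a {\em face} with {\em support} $B$. A smaller face has a smaller support.

\begin{definition}
Let $\cG\subseteq C(X)$, let $F\subseteq X$ be finite, and let $\delta>0$. A function $g$ is {\em $(F,\delta)$-stable in $\cG$} if every finite $F'\subseteq X\SM F$ has a clopen neighborhood $O$ such that $\cG$ contains all $u\in C(X)$ with $|u-g|\leq\delta$ on $X\SM O$. (In particular, $g\in\cG$.)
\end{definition}

The property $(\kappa)$ is used only through the following lemma.

\begin{lemma} \label{l:stable}
Let $\cG$ be $\tau$-open, let $g\in\cG$, and let $\cA$ be a nonempty family of clopen sets. Then there are $A\in\cA$, a finite $F$ and $\delta>0$ such that, whenever $A\subseteq A'\in\cA$, every member of $[g;A'\SM A]$ is $(F,\delta)$-stable in $\cG$. In particular, $g$ itself is $(F,\delta)$-stable in $\cG$.
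\end{lemma}

\begin{proof}
Suppose not. By recursion, choose $A_0\subseteq A_1\subseteq\cdots$ in $\cA$, functions $g_n\in[g;A_{n+1}\SM A_n]$ and finite sets $F_n$ such that $F_n$ witnesses that $g_n$ is not $(\bigcup_{i<n}F_i,2^{-n})$-stable in $\cG$. The sets $F_n$ are disjoint. By $(\kappa)$, there are an infinite $N\subseteq\w$ and clopen sets $O_n\supseteq F_n$ with $(O_n)_{n\in N}$ point-finite. For $n\in N$, choose $u_n\notin\cG$ with $|u_n-g_n|\leq2^{-n}$ outside $O_n$. Then $u_n\to g$ along $N$, which is impossible.
\end{proof}

Now fix a $\tau$-continuous function $\Phi$ on $C_p(X)$ and real numbers $\alpha<\beta$. Put
\[
\cL=\{\Phi<\alpha\},\qquad\cH=\{\Phi>\beta\}.
\]
These sets are $\tau$-open. A face $P$ is {\em wild} if $\cL\cap P$ meets the closure of $\cH\cap P$ in $C_p(X)$.

\begin{lemma} \label{l:test}
Let $g$ be $(F,\delta)$-stable in $\cL$, and let $h\in\cH\cap[g;B]$ satisfy $|h-g|<\delta$ on $F$. Then $P=[g;B]$ is wild.
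\end{lemma}

\begin{proof}
Let $D\subseteq X$ be finite. Take the set $O$ given by stability for $F'=D\SM F$, and a clopen $O'\supseteq F$ on which $|h-g|<\delta$. The function equal to $h$ on $O\cup O'$ and to $g$ elsewhere belongs to $\cL\cap P$ and agrees with $h$ on $D$. So $h\in\overline{\cL\cap P}$.

By Lemma~\ref{l:stable}, $h$ is $(F_1,\delta_1)$-stable in $\cH$ for some $F_1$ and $\delta_1$. Choose $g_1\in\cL\cap P$ with $|g_1-h|<\delta_1$ on $F_1$. The same argument, with the roles of $\cL$ and $\cH$ exchanged, gives $g_1\in\overline{\cH\cap P}$.
\end{proof}

For a wild face $P$, let $\cR(P)$ be the family of all clopen sets which miss the support of some wild face contained in $P$. Suppose that $g\in P\cap\overline{\cH\cap P}$ is $(F,\delta)$-stable in $\cL$. Then we let $\cU(P,g,F,\delta)$ be the family of all clopen $A$ for which there is an $h$ such that
\begin{equation} \label{eq:U}
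h\in\cH\cap P,\qquad |h-g|<\delta\text{ on }F,\qquad h=g\text{ on }A.
\end{equation}
Both families are nonempty and hereditary.

\begin{lemma} \label{l:families}
\begin{enumerate}
\item[{\rm(i)}] The family $\cU(P,g,F,\delta)$ is open and is contained in $\cR(P)$.
\item[{\rm(ii)}] The family $\cR(P)$ is open and diffuse.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P=[g;B]$, and let $A$ and $h$ satisfy \eqref{eq:U}. By Lemma~\ref{l:test}, $[g;B\SM A]$ is wild, so $A\in\cR(P)$. For $u\in C(X)$ put
\[
h_u=h+\min\{1,2|u|\}\,(g-h).
\]
The map $u\mapsto h_u$ is continuous, so $\cO=\{u:h_u\in\cH\}$ is a $\tau$-open set containing $0$. Given $u\in\cO$, choose a clopen $W$ with $\{|u|\geq1\}\subseteq W\subseteq\{|u|>\frac12\}$. Then $A\cup W$ and $h_u$ satisfy \eqref{eq:U}.

(ii) Let $A\in\cR(P)$. Choose a wild face $Q=[g;B]\subseteq P$ with $B\cap A=\emptyset$ and $g\in\cL\cap\overline{\cH\cap Q}$. By Lemma~\ref{l:stable}, $g$ is $(F,\delta)$-stable in $\cL$ for some $F$ and $\delta$. Then
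\[
A\in\cU(Q,g,F,\delta)\subseteq\cR(Q)\subseteq\cR(P),
\]
so $\cR(P)/A$ is large by (i).

Let $x\in X$. Choose $h\in\cH\cap Q$ with $|h-g|<\delta/2$ on $F\cup\{x\}$, and a clopen $O\ni x$ on which this inequality persists. Let $g'$ be equal to $h$ on $O$ and to $g$ elsewhere. Then $g'$ is $(F,\delta/2)$-stable in $\cL$, and $|h-g'|<\delta/2$ on $F$. By Lemma~\ref{l:test}, the face $[g';B\SM O]\subseteq Q$ is wild. Hence $A\cup O\in\cR(P)$.
\end{proof}

\begin{proposition} \label{p:split}
Every wild face contains two wild faces with disjoint supports.
\end{proposition}

\begin{proof}
Let $P=[g;B]$, where $g\in\cL\cap\overline{\cH\cap P}$, and put $\cR=\cR(P)$. Lemma~\ref{l:stable}, applied to $\cA=\cR$, gives $A_0\in\cR$, $F$ and $\delta$ such that for every $W\in\cR/A_0$, all members of $[g;W\SM A_0]$ are $(F,\delta)$-stable in $\cL$. By Lemma~\ref{l:families} and Theorem~\ref{t:three},
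\[
X=W\cup U\cup W',\qquad\text{where }W,W'\in\cR/A_0\text{ and }U\in\cU(P,g,F,\delta).
\]
Put $A=A_0\cup W'$. Since $A\in\cR$, some wild face contained in $P$ has support disjoint from $A$.

Let $h$ satisfy \eqref{eq:U} for the set $U$. Let $g'\in P$ be equal to $h$ on $W\SM A$ and to $g$ elsewhere. Then $g'$ is $(F,\delta)$-stable in $\cL$, and $|h-g'|<\delta$ on $F$. Moreover, $g'=h$ outside $A$, because a point outside $A\cup W$ lies in $U$. Also $g'=h$ outside $B$. By Lemma~\ref{l:test}, $[g';A\cap B]$ is wild. This is the second face.
\end{proof}

\begin{proposition} \label{p:partition}
Let $\cP$ be a partition of $X$ into nonempty clopen sets. Every wild face contains a wild face whose support meets only finitely many members of $\cP$.
\end{proposition}

\begin{proof}
Let $[g;B]$ be wild. We may assume that $g$ is $(F,\delta)$-stable in $\cL$ and that some $h\in\cH\cap[g;B]$ satisfies $|h-g|<\delta$ on $F$. For $\cJ\subseteq\cP$, let $h_\cJ$ be equal to $h$ on $\bigcup\cJ$ and to $g$ elsewhere. The function $\cJ\mapsto\Phi(h_\cJ)$ is $\tau$-continuous on the cube $2^{\cP}$.

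We claim that it is continuous. For $\tau=k$ this is clear. For $\tau=s$ it suffices to see that $|\cP|$ is not sequential. Otherwise, take the submeasure $\mu$ on $\cP$ given by Theorem~\ref{t:BGJ} and choose points $x_U\in U$ for $U\in\cP$. Then $S\mapsto\mu(\{U:x_U\in S\})$ is a non-discrete Maharam submeasure on $X$, contrary to $(M_s)$.

Since $h_\cP=h\in\cH$, we get $h_\cJ\in\cH$ for some finite $\cJ$. By Lemma~\ref{l:test}, $[g;B\cap\bigcup\cJ]$ is wild.
\end{proof}

\section{$C_p(X)$ over slim spaces} \label{sec:slim}

\begin{theorem} \label{t:main}
Let $X$ be a slim space; for example, let $X$ admit no continuous map onto $[0,1]$, or be a topological sum of such spaces. Then:
\begin{enumerate}
\item[{\rm(i)}] $C_p(X)$ is an $s_\IR$-space if and only if $X$ has the property $(\kappa)$ and every Maharam submeasure on $X$ is discrete;
\item[{\rm(ii)}] $C_p(X)$ is a $k_\IR$-space if and only if $X$ has the property $(\kappa)$ and every $k$-continuous Maharam submeasure on $X$ is discrete.
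\end{enumerate}
\end{theorem}

\begin{proof}
$(\Rightarrow)$ This is Proposition~\ref{p:nec}.

$(\Leftarrow)$ Assume $(\kappa)$ and $(M_\tau)$, and suppose that a $\tau$-continuous function $\Phi$ is discontinuous at some $g$. Replacing $\Phi$ by $-\Phi$ if necessary, we find $\alpha<\beta$ such that $\Phi(g)<\alpha$ and $g\in\overline{\{\Phi>\beta\}}$. Thus the face $[g;X]$ is wild.

Let $(\cP_n)$ witness that $X$ is slim. By Propositions~\ref{p:split} and~\ref{p:partition}, there are wild faces $P_\sigma$, $\sigma\in2^{<\w}$, with supports $B_\sigma$, such that
\[
P_{\sigma0}\cup P_{\sigma1}\subseteq P_\sigma,\qquad B_{\sigma0}\cap B_{\sigma1}=\emptyset,
\]
and $B_\sigma$ meets only finitely many members of $\cP_{|\sigma|}$.

Let $z\in2^\w$, and suppose that $\bigcap_nB_{z|n}=\emptyset$. All members of $P_{z|n}$ have the same restriction to the open set $X\SM B_{z|n}$, and these restrictions combine into a function $e\in C(X)$. Choose $g_n\in\cL\cap P_{z|n}$ and $h_n\in\cH\cap P_{z|n}$. Both sequences converge to $e$, so $\Phi(e)\leq\alpha<\beta\leq\Phi(e)$, which is absurd.

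Hence we can choose $y_z\in\bigcap_nB_{z|n}$ for every $z\in2^\w$. The set $Y$ of these points meets only finitely many members of each $\cP_n$. Put $U_n=\bigcup_{|\sigma|=n}B_{\sigma1}$ and $\phi=\sum_n2^{-n-1}1_{U_n}$. Then $\phi\in C(X)$ and $\phi(y_z)=\sum_n2^{-n-1}z(n)$. So $\phi(Y)=[0,1]$, contrary to the choice of $(\cP_n)$.
\end{proof}

By Theorem~\ref{t:Laver}, the hypothesis of the next corollary holds in the random real model.

\begin{corollary} \label{c:random}
Assume that every set of reals of universal measure zero has cardinality less than $\mathfrak c$. Then for every cosmic space $X$ the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $C_p(X)$ is a $k_\IR$-space;
\item[{\rm(ii)}] $C_p(X)$ is an $s_\IR$-space;
\item[{\rm(iii)}] $X$ has the property $(\kappa)$ and every Maharam submeasure on $X$ is discrete.
\end{enumerate}
\end{corollary}

\begin{proof}
(i)$\Leftrightarrow$(ii) holds because $X$ is separable, and (ii)$\Rightarrow$(iii) is Proposition~\ref{p:nec}.

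(iii)$\Rightarrow$(ii) Let $(N_i)$ be a countable network of closed sets. The map $x\mapsto(1_{N_i}(x))_i$ is a Borel isomorphism of $X$ onto a subset of $2^\w$. Since the Baire and Borel sets of $X$ coincide, (iii) implies that this subset has universal measure zero. Hence $|X|<\mathfrak c$, and Theorem~\ref{t:main} applies.
\end{proof}

Write $f<^*g$ if $f(n)<g(n)$ for all but finitely many $n$. A {\em $\mathfrak b$-scale} is a $<^*$-unbounded set $\{f_\xi:\xi<\mathfrak b\}\subseteq\w^\w$ such that $f_\xi<^*f_\zeta$ for $\xi<\zeta$. Such sets exist in ZFC.

\begin{theorem} \label{t:scale}
If $X$ is a $\mathfrak b$-scale, then $C_p(X)$ is an $s_\IR$-space which is not Fr\'echet--Urysohn.
\end{theorem}

\begin{proof}
Since $X$ is unbounded, $C_p(X)$ is not Fr\'echet--Urysohn \cite{GN}. By a theorem of Rothberger, $X$ is a $\lambda$-set (see \cite{Mil84}), so it has the property $(\kappa)$. Let $\cP_n$ be the partition of $X$ according to the value $x(n)$. A set which meets only finitely many members of each $\cP_n$ is bounded, so it has cardinality less than $\mathfrak b\leq\mathfrak c$. Thus $X$ is slim, and it remains to verify $(M_s)$.

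Suppose that $\nu$ is a non-discrete Maharam submeasure on $X$. After discarding the countably many points of positive submeasure, we may assume that $\nu$ is nonzero and vanishes on points. The sets $X_\xi=\{f_\zeta:\zeta<\xi\}$ are Borel in $X$. Let $\xi\leq\mathfrak b$ be least with $\nu(X_\xi)>0$, and put $c=\nu(X_\xi)/2$. Let $h(n)$ be the largest $k$ such that $\nu(\{x\in X_\xi:x(n)\geq k\})\geq c$.

Fix $\zeta<\xi$. We have $\nu(X_{\zeta+1})=0$, and the sets $\{x\in X_\xi\SM X_{\zeta+1}:x(n)\leq f_\zeta(n)\}$ form a point-finite sequence. Hence $f_\zeta<^*h$. So the sets $\{x\in X_\xi:x(n)\geq h(n)\}$ form a point-finite sequence, although each has submeasure at least $c$. This is a contradiction.
\end{proof}

\section{$\sigma$-continuous means} \label{sec:means}

A {\em mean} on a compact space $K$ is a monotone function $\Lambda:C(K)\to\IR$ such that
\[
\Lambda(\lambda a+c)=\lambda\Lambda(a)+c\qquad\text{for all }a\in C(K)\text{ and }\lambda,c\in\IR .
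\]
Negative values of $\lambda$ are allowed here. A mean is $1$-Lipschitz for the supremum norm, and $|\Lambda(a)|\leq\Lambda(|a|)$. It is {\em $\sigma$-continuous} if $\Lambda(a_n)\to\Lambda(a)$ whenever $a_n\to a$ pointwise and boundedly. The median of three means is a mean, and so is the average of the supremum and the infimum of any family of means.

We construct $\sigma$-continuous means which almost ignore the complements of certain sets, and these sets can be chosen small for any given Maharam submeasure. The means are values of a game. Its averaging rule is that of random-turn tug-of-war \cite{PSSW}, and its deletion rule is borrowed from finite-injury priority arguments.

A {\em block} is a function $s$ from a nonempty finite interval of $\w$ into $\{0,1,2\}$. A point $x\in3^\w$ {\em avoids} $s$ if $x(i)\neq s(i)$ for all $i$ in the domain of $s$. A {\em word of length $t$} is a nonempty sequence $(s_1,\dots,s_j)$ of blocks whose domains are consecutive intervals partitioning $[0,t)$. Its {\em prefixes} are the words $(s_1,\dots,s_i)$, $1\leq i\leq j$. Let $\mathbb W$ be the set of all words, and put
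\[
K_0=3^\w\times2^{\mathbb W}.
\]
The points of $K_0$ are written as $(x,E)$, where $E\subseteq\mathbb W$. A {\em history of length $t$} is a clopen subset of $K_0$ obtained by specifying $x|t$ and the words of length at most $t$ that belong to $E$. There are finitely many words, and finitely many histories, of each length.

Fix $J\in\NN$. For a word $w$, let $R_J(w)$ be the clopen set of all $(x,E)$ such that either $x$ avoids some block of $w$, or
\begin{equation} \label{eq:R}
w\in E\text{ and at most $J$ prefixes of $w$ belong to $E$}.
\end{equation}

\begin{lemma} \label{l:small}
For every Maharam submeasure $\nu$ on $K_0$ and every $\e>0$, there is a word $w$ with $\nu(R_J(w))<\e$.
\end{lemma}

\begin{proof}
Let $H_s$ be the set of all $(x,E)$ such that $x$ avoids the block $s$. Given $t$ and $\delta>0$, there is a block $s$ starting at $t$ such that $\nu(H_s\SM H_{s'})<\delta$ for each of its three extensions $s'$ by one digit. Otherwise, extending repeatedly, we would obtain a disjoint sequence of sets of submeasure at least $\delta$. The three sets $H_s\SM H_{s'}$ cover $H_s$, so $\nu(H_s)<3\delta$.

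Therefore we can choose consecutive blocks $s_1,s_2,\dots$, the first starting at $0$, with $\sum_i\nu(H_{s_i})<\e/2$. Each point satisfies \eqref{eq:R} for at most $J$ of the words $w_j=(s_1,\dots,s_j)$. So for some $j$, the set defined by \eqref{eq:R} for $w_j$ has submeasure less than $\e/2$. Take $w=w_j$.
\end{proof}

A {\em program} is a set of at most $J$ words. Given $x$, a program is {\em active at time $t$} if one of its words has a prefix of length $t$ none of whose blocks, except possibly the last, is avoided by $x$. This depends only on $x|t$.

A {\em state at time $t$} consists of a history of length $t$ and a list of at most $2^t$ programs. Let $r$ be such a state, let $S$ be a possibly empty list of at most $2^t$ programs, and let $c\in\{0,1,2\}$. The state $r(S,c)$ at time $t+1$ is obtained as follows.
\begin{enumerate}
\item[$\bullet$] Append $S$ to the end of the list of $r$, and put $x(t)=c$.
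\item[$\bullet$] If some program in the new list is active at time $t+1$, let $\pi$ be the first one. The words of length $t+1$ in $E$ are exactly those which belong to $\pi$, and all programs after $\pi$ are deleted.
\item[$\bullet$] If no program is active at time $t+1$, then $E$ contains no word of length $t+1$, and nothing is deleted.
\end{enumerate}

Let $a\in C(K_0)$ be constant on each history of length $T$. For a state $r$ at a time $t\geq T$, let $V_r(a)$ be the value of $a$ on the history of $r$. For earlier times use the recursion
\begin{equation} \label{eq:V}
V_{r,S}(a)=\operatorname*{median}_{c\in\{0,1,2\}}V_{r(S,c)}(a),\qquad
V_r(a)=\tfrac12\Big(\sup_SV_{r,S}(a)+\inf_SV_{r,S}(a)\Big).
\end{equation}
The result does not depend on $T$. By uniform approximation, $V_r$ and $V_{r,S}$ extend to means on $K_0$ which satisfy \eqref{eq:V}. They depend only on the restriction of $a$ to the history of $r$.

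\begin{proposition} \label{p:equi}
If $a_n\to0$ pointwise and boundedly in $C(K_0)$, then for every $t$ we have $V_r(a_n)\to0$ uniformly over the states $r$ at time $t$.
\end{proposition}

\begin{proof}
We may assume that the functions $a_n$ are locally constant and $0\leq a_n\leq1$. Suppose that the assertion fails. Then there is a free ultrafilter on $\w$ such that, with all limits taken along it, the quantity
\[
M(\eta)=\lim_n\,\sup\{V_r(a_n):r\text{ has history }\eta\}
\]
is positive for some history $\eta$. ``For most $n$'' refers to this ultrafilter. It suffices to prove the following claim.

\smallskip
{\em If $M(\eta)>\e>0$ and $n_0\in\w$, then there are a longer history $\eta'\subseteq\eta$ and $n\geq n_0$ such that $M(\eta')>\e$ and $a_n>\e/2$ on $\eta'$.}
\smallskip

Indeed, iterating the claim gives a point at which $a_n>\e/2$ for infinitely many $n$.

Put $m=\sup\{M(\eta'):\eta'\subseteq\eta\}$, so that $m>\e$. Choose $\delta>0$ with
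\begin{equation} \label{eq:delta}
m-2\delta>\frac\e2+\frac{2\delta}{m-\e}.
\end{equation}
A {\em thread} is a sequence $(r_n)$ of states at the same time $t$. For most $n$ these states have the same history and lists of the same length, and we ignore the other $n$. The thread is {\em good} if its history is contained in $\eta$ and $\lim_nV_{r_n}(a_n)>m-\delta$. Good threads exist by the definition of $m$. The $i$-th place of a thread is {\em silent} if for each $t'>t$ the following holds for most $n$: the $i$-th program of $r_n$ is inactive at time $t'$, however $x|t$ is continued.

\smallskip
{\em Step 1. There is a good thread all of whose places are silent.}

First note that a good thread $(r_n)$ can be continued for one step, with any one prescribed digit excluded. Indeed, choose $S_n$ with $V_{r_n,S_n}(a_n)\geq V_{r_n}(a_n)-2^{-n}$. By the definition of the median, the thread $(r_n(S_n,c))$ is good for at least two digits $c$.

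Take a good thread at time $t$, and let $i$ be its first place which is not silent. For most $n$, write the program at this place as $\pi_n=\{w_n^1,\dots,w_n^l\}$, with $l\leq J$ fixed. A {\em limit block} for $p\leq l$ is a block which occurs in $w_n^p$ for most $n$. If $w_n^p$ has a prefix of a given length for most $n$, then this prefix is the same for most $n$ and consists of limit blocks.

For each $p$ that has infinitely many limit blocks, select one of them lying beyond time $t$, so that the selected blocks have disjoint domains. Continue the thread indefinitely through good threads so that $x$ avoids all selected blocks. Call a time $t'>t$ {\em busy} if, for this $x$, the program $\pi_n$ is active at $t'$ for most $n$. There are only finitely many busy times: each $p$ either has finitely many limit blocks, or causes no activity after the end of its selected block.

There is at least one busy time. Indeed, since place $i$ is not silent, some fixed word of length greater than $t$ is a prefix of some $w_n^p$ for most $n$, and none of its blocks completed by time $t$ has been avoided. The end of its next block is then a busy time.

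Consider the thread at the last busy time. The places before $i$ are silent, so for most $n$ the program $\pi_n$ is the first active one at that time, and all programs after it have just been deleted. Place $i$ is now silent as well, since otherwise the preceding paragraph would give a later busy time. This completes Step 1.

\smallskip
{\em Step 2. Proof of the claim.}

Let $(r_k)$ be the thread from Step 1, at time $t$, with history $\eta^*$ and lists $S_k$. We have $\lim_k\sup_SV_{r_k,S}(a_k)\leq m$. Hence \eqref{eq:V} gives
\begin{equation} \label{eq:any}
\lim_kV_{r_k,S}(a_k)>m-2\delta\qquad\text{for every list $S$ of at most $2^t$ programs}.
\end{equation}
Taking $S=\emptyset$, fix $n\geq n_0$ such that $r_n$ has history $\eta^*$ and the mean $\Lambda=V_{r_n,\emptyset}$ satisfies $\Lambda(a_n)>m-2\delta$. Choose $T>t$ such that $a_n$ is constant on each history of length $T$. On such a history $\eta'$ define
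\[
b_k=\sup\{V_r(a_k):r\text{ has history }\eta'\},\qquad b=M(\eta').
\]
Then $b_k\to b$ uniformly along the ultrafilter, and $b\leq m$ on $\eta^*$.

For most $k$, no program of $S_k$ can be active at a time in $(t,T]$. For such $k$, compare two processes: one starts from $r_n$ and first appends nothing, and the other starts from $r_k$ and first appends $S_n$. If all digits and all later appended lists are the same, the two processes have the same histories up to time $T$. Their lists differ only by the initial segment $S_k$. Backward induction from time $T$ therefore gives
\[
V_{r_k,S_n}(a_k)\leq\Lambda(b_k).
\]
By \eqref{eq:any} with $S=S_n$, we obtain $\Lambda(b)>m-2\delta$.

Suppose that no history $\eta'\subseteq\eta^*$ of length $T$ satisfies both $M(\eta')>\e$ and $a_n>\e/2$ on $\eta'$. Then
\[
a_n\leq\frac\e2+\frac{m-b}{m-\e}\qquad\text{on }\eta^*.
\]
Applying the mean $\Lambda$, we get $m-2\delta<\e/2+2\delta/(m-\e)$, contrary to \eqref{eq:delta}.
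\end{proof}

\begin{proposition} \label{p:scaleJ}
There is a $\sigma$-continuous mean $\Lambda_J$ on $K_0$ such that $|\Lambda_J(a)-\Lambda_J(b)|\leq1/J$ whenever $a,b\in C(K_0,[0,1])$ agree on $R_J(w)$ for some word $w$.
\end{proposition}

\begin{proof}
For a program $\pi$, let $V_\pi$ be the mean of the state at time $0$ with list $(\pi)$. We need two facts.

First, if $a_n\to a$ pointwise and boundedly, then $V_\pi(a_n)\to V_\pi(a)$ uniformly in $\pi$. To see this, approximate $a$ within $\e$ by a function which is constant on the histories of some length $t$. By \eqref{eq:V},
\[
|V_\pi(a_n)-V_\pi(a)|\leq2\e+\sup\{|V_r(a_n-a)|:r\text{ is a state at time }t\},
\]
and Proposition~\ref{p:equi} applies.

Second, if $w\in\pi$, then $V_\pi(a)$ depends only on the restriction of $a$ to $R_J(w)$. Indeed, $\pi$ always remains first in the list. If $x$ avoids no block of $w$, then $\pi$ is active at the length of every prefix of $w$. So $w\in E$, and every prefix of $w$ in $E$ belongs to $\pi$. Thus all sufficiently long histories that can be reached are contained in $R_J(w)$.

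For $0\leq i\leq J$ put
\[
\Theta_i(a)=\sup_{w_1,\dots,w_i}\ \inf_{w_{i+1},\dots,w_J}V_{\{w_1,\dots,w_J\}}(a),\qquad
\Theta=\frac1{J+1}\sum_{i=0}^J\Theta_i ,
\]
and $\Lambda_J(a)=\frac12(\Theta(a)-\Theta(-a))$. This is a mean, and it is $\sigma$-continuous by the first fact.

Let $a,b\in C(K_0,[0,1])$ agree on $R_J(w)$. Choosing $w_{i+1}=w$ and using the second fact, we get $\Theta_{i+1}(b)\geq\Theta_i(a)$ for $i<J$. Hence
\[
\Theta(a)-\Theta(b)\leq\frac{\Theta_J(a)-\Theta_0(b)}{J+1}\leq\frac1J .
\]
The same bound holds with $a$ and $b$ exchanged, and also for $1-a$ and $1-b$. The assertion follows.
\end{proof}

Now we combine all values of $J$. Let $K=K_0^{\NN}$; this is a zero-dimensional metrizable compact space.

\begin{theorem} \label{t:mean}
There is a $\sigma$-continuous mean $\Lambda$ on $K$ with the following property. If $j\in\NN$, $w\in\mathbb W$, and $a,b\in C(K,[0,1])$ agree on $\{y\in K:y_j\in R_{2^j}(w)\}$, then $|\Lambda(a)-\Lambda(b)|\leq2^{-j}$.
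\end{theorem}

\begin{proof}
For $j<T$, define a mean $\Lambda_{j,T}$ on $K_0^{T-j}$ by applying $\Lambda_{2^i}$ in the variable $y_i$, successively for $i=T,T-1,\dots,j+1$. By induction, it is $\sigma$-continuous. If $a\in C(K)$ depends only on $y_1,\dots,y_T$, put
\[
E_ja(y)=\Lambda_{j,T}(a(y,\cdot)),\qquad y\in K_0^j .
\]
This does not depend on $T$. By uniform approximation, $E_j$ extends to a $1$-Lipschitz map $C(K)\to C(K_0^j)$, and $E_ja(y)=\Lambda_{j,T}(E_Ta(y,\cdot))$. Put $\Lambda=E_0$. The required estimate follows from Proposition~\ref{p:scaleJ}, applied in the variable $y_j$ to $E_ja$ and $E_jb$.

To prove $\sigma$-continuity, it suffices to show that $E_ja_n\to0$ pointwise whenever $a_n\to0$ pointwise and boundedly. Indeed, if $a$ depends only on the first $j$ variables, then $\Lambda(a+a_n)=\Lambda_{0,j}(a+E_ja_n)\to\Lambda(a)$, and such functions $a$ are uniformly dense.

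We may assume that $0\leq a_n\leq1$ and that each $a_n$ depends on finitely many variables. For $y\in K_0^j$ put $M(y)=\limsup_nE_ja_n(y)$. Suppose that $M(y)>\e>0$, and let $n_0\in\w$. We find a proper extension $y'$ of $y$ and $n\geq n_0$ such that $M(y')>\e$ and $a_n>\e/2$ at all points of $K$ extending $y'$. Iterating this gives a point at which $a_n\not\to0$, a contradiction.

Let $m$ be the supremum of $M$ over the extensions of $y$, including $y$ itself. Put $\gamma=m-\e>0$, and choose $\delta>0$ with $\delta<\gamma(m-\delta-\e/2)$. Choose an extension $y^*\in K_0^i$ of $y$ with $M(y^*)>m-\delta$, and $n\geq n_0$ with $E_ia_n(y^*)>m-\delta$. Let $a_n$ depend only on the first $T>i$ variables. On $K_0^{T-i}$ put $u=a_n(y^*,\cdot)$ and $b_k=E_Ta_k(y^*,\cdot)$.

If no $y'\in K_0^T$ extending $y^*$ works, then $\limsup_kb_k\leq m$ everywhere and $\limsup_kb_k\leq\e$ on $\{u>\e/2\}$. So $\limsup_kb_k\leq v$, where $v=m-\gamma(u-\e/2)$. Hence $\max\{b_k,v\}\to v$ pointwise, and
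\[
m-\delta<\limsup_k\Lambda_{i,T}(b_k)\leq\Lambda_{i,T}(v)<m-\gamma(m-\delta-\e/2).
\]
This contradicts the choice of $\delta$.
\end{proof}

\section{A set of reals for which the criterion fails} \label{sec:CH}

Let $K$ and $\Lambda$ be as in Theorem~\ref{t:mean}. For a clopen $W\subseteq K$ put
\[
\psi(W)=\sup\big\{|\Lambda(a)-\Lambda(b)|:a,b\in C(K,[0,1]),\ a=b\text{ outside }W\big\}.
\]
An open set is {\em $\e$-small} if it is a union of clopen sets $W_i$, $i\in\w$, with $\sum_i\psi(W_i)<\e$. Let $\cI$ be the family of all subsets of $K$ which are contained in an $\e$-small set for every $\e>0$. This is a $\sigma$-ideal, and each of its members is contained in a $G_\delta$ member.

\begin{lemma} \label{l:ideal}
\begin{enumerate}
\item[{\rm(i)}] If $a,b\in C(K,[0,1])$ agree outside an $\e$-small set, then $|\Lambda(a)-\Lambda(b)|<\e$. In particular, $K$ is not $1$-small.
\item[{\rm(ii)}] For every Maharam submeasure $\nu$ on $K$ there is a Borel set $N\in\cI$ with $\nu(K\SM N)=0$. In particular, $\cI$ contains all singletons.
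\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replace $a$ by $b$ successively on $W_0,W_1,\dots$. The $i$-th step changes the value of $\Lambda$ by at most $\psi(W_i)$, and the resulting functions converge pointwise to $b$. Now use $\sigma$-continuity.

(ii) Apply Lemma~\ref{l:small} to the image of $\nu$ under the $j$-th projection. We obtain a word $w_j$ such that $C_j=\{y:y_j\in R_{2^j}(w_j)\}$ satisfies $\nu(C_j)<2^{-j}$. By Theorem~\ref{t:mean}, $\psi(K\SM C_j)\leq2^{-j}$. So $N=\bigcap_i\bigcup_{j\geq i}(K\SM C_j)$ belongs to $\cI$, and $K\SM N=\bigcup_i\bigcap_{j\geq i}C_j$ is $\nu$-null. For the last assertion, take Dirac measures.
\end{proof}

The set $X$ below is an analogue for $\cI$ of a Sierpi\'nski set. Ordinary Sierpi\'nski sets were used in \cite{GR} to obtain Ascoli spaces $C_p(X)$ which are not $k_\IR$-spaces.

\begin{theorem} \label{t:CH}
Assume $(CH)$. There is a set of reals $X$ such that $X$ has the property $(\kappa)$ and every Maharam submeasure on $X$ is discrete, but $C_p(X)$ is not a $k_\IR$-space.
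\end{theorem}

\begin{proof}
Enumerate the Borel members of $\cI$ as $N_\xi$ and the other Borel subsets of $K$ as $B_\xi$, where $\xi<\w_1$. Choose $x_\xi\in B_\xi\SM\bigcup_{\zeta\leq\xi}N_\zeta$, and let $X=\{x_\xi:\xi<\w_1\}$. Then $X$ has countable intersection with each member of $\cI$, and every Borel set disjoint from $X$ belongs to $\cI$. Since $K$ embeds in $\IR$, we may regard $X$ as a set of reals.

Every countable subset of $X$ lies in a $G_\delta$ member of $\cI$, whose trace on $X$ is countable. Hence $X$ is a $\lambda$-set and has the property $(\kappa)$. If $\nu$ is a Maharam submeasure on $X$, apply Lemma~\ref{l:ideal}(ii) to $S\mapsto\nu(S\cap X)$. It shows that $\nu$ is concentrated on the countable set $N\cap X$, so $\nu$ is discrete.

Let $g\in C(X,[0,1])$. Call $a\in C(K,[0,1])$ an {\em $\e$-approximation} of $g$ if $a=g$ on $X\SM O$ for some $\e$-small set $O$. We claim that if $g_n\to g$ in $C_p(X,[0,1])$ and $0<\e<1$, then there are $\e$-approximations $a_n$ of $g_n$ and $a$ of $g$ such that $a_n\to a$ pointwise on $K$. Indeed, all the functions $g_n$ and $g$ extend continuously to a common $G_\delta$ set $G\supseteq X$ \cite[Theorem~3.8]{Kec}. The points which lie outside $G$, or at which the extensions fail to converge to the extension of $g$, form a Borel set disjoint from $X$. So this set lies in an $\e$-small set $O\neq K$. Now compose the extensions with a retraction of $K$ onto $K\SM O$, which exists by \cite[Theorem~7.3]{Kec}. This proves the claim.

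In particular, $\e$-approximations always exist. Let $a$ and $a'$ be an $\e$- and an $\e'$-approximation of the same $g$, with exceptional sets $O$ and $O'$. The Borel set $\{a\neq a'\}\SM(O\cup O')$ misses $X$, so it belongs to $\cI$. By Lemma~\ref{l:ideal}(i), $|\Lambda(a)-\Lambda(a')|\leq\e+\e'$. Hence there is a unique number $\Phi(g)$ such that
\[
|\Phi(g)-\Lambda(a)|\leq\e\qquad\text{for every $\e$-approximation $a$ of $g$}.
\]
By the claim and the $\sigma$-continuity of $\Lambda$, the function $\Phi$ is $s$-continuous on $C_p(X,[0,1])$.

We have $\Phi(0)=0$. Every finite $F\subseteq X$ belongs to $\cI$, so it lies in a $\frac12$-small clopen set $W$. The restriction $g$ of $1-1_W$ to $X$ vanishes on $F$, and $\Phi(g)=\Lambda(1-1_W)>\frac12$. Thus $g\mapsto\Phi(\min\{1,|g|\})$ is an $s$-continuous function on $C_p(X)$ which is discontinuous at $0$. Since $X$ is separable, this function is also $k$-continuous.
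\end{proof}

The set $X$ has universal measure zero, and $C_p(X)$ is Ascoli. So under $(CH)$, Theorem~\ref{t:CH} also gives a positive answer to Problem~11.22 of \cite{GR}. Together with Corollary~\ref{c:random} and Theorem~\ref{t:Laver}, it yields the following result.

\begin{corollary}
If ZFC is consistent, then the following statement is independent of ZFC: for every separable metrizable space $X$, the space $C_p(X)$ is a $k_\IR$-space if and only if $X$ has the property $(\kappa)$ and every Maharam submeasure on $X$ is discrete.
\end{corollary}

\begin{problem}
Is there in ZFC a space $X$, not necessarily cosmic, which satisfies $(\kappa)$ and $(M_s)$ but for which $C_p(X)$ is not an $s_\IR$-space?
\end{problem}

\begin{problem}
Is it consistent that the criterion \eqref{eq:crit} holds for all metrizable spaces?
\end{problem}

\end{document}
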